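# Long-Time Form of the Mode-Coupling Solution for the Kardar-Parisi-Zhang Equation in One Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the strong coupling mode-coupling equation for the Kardar-Parisi-Zhang problem in $d=1$. We construct a scaling solution with a strictly positive real-space profile, and prove that at long times it is a stretched exponential $e^{-b\tau^{2/3}}$ times a finite sum of cosines in $\tau^{2/3}$. This establishes the decay law seen numerically by Colaiori and Moore, and it fixes the amplitude and phases, which they left undetermined. Every cosine has zero phase and the coefficient $-4\pi/(\lambda g_0)^2$, where $g_0$ is the zero-frequency response. The sign is opposite to the saddle point prediction. We do not compute the frequencies, and we do not exclude that the only one is zero.

---

The Kardar-Parisi-Zhang (KPZ) equation [1] describes the height $h(x,t)$ of a growing interface. In one dimension and in suitable units it reads
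$$\partial_t h=\partial_x^2h+\tfrac{\lambda}{2}(\partial_xh)^2+\text{white noise}. \tag{1}$$
The dynamic exponent is $3/2$, so the correlation and response functions at wavevector $q$ depend on time through $\tau=t|q|^{3/2}$. Dropping the vertex corrections gives a closed equation for them, the mode-coupling equation [2,3]. It underlies nonlinear fluctuating hydrodynamics [4], and also arises as the self-consistent Born approximation for the Bose gas [5].

Schwartz and Edwards [6], and Colaiori and Moore [7], argued that such self-consistent theories relax as a stretched exponential. Katzav and Schwartz reported support for this from simulations of Eq. (1) [8]. The saddle point analysis of Ref. [7] gives, in $d=1$, a positive multiple of $e^{-b\tau^{2/3}}$. Colaiori and Moore then solved the equation numerically and found that the tail oscillates [9]. They noted that a complex $b$ is compatible with their analysis, but that it no longer yields the amplitude. Prähofer and Spohn [10] observed that the numerical profile in real space oscillates about zero, and left open whether this is an artifact. We know of no proof of the stretched exponential law. In this paper we prove it, with the amplitude and phases, for a solution which we construct and which is positive in real space.

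Let $G(\tau)$ be the scaling function, and throughout put $k=\tau^{2/3}$. Define the even functions
$$\phi(k)=G(|k|^{3/2})=\int_{\mathbb R} f(x)e^{-ikx}dx,\qquad \psi(k)=\int_{\mathbb R}\phi(q)\phi(k-q)\,dq ,$$
so that $f$ is the real-space profile. Equations (5) and (6) of Ref. [9], with $\lambda^2$ absorbed into the kernel, are
$$G'=-\nu*G,\qquad G(0)=1,\qquad \nu(\tau)=\frac{\lambda^2}{4\pi}\,\frac{\psi(k)}{k}. \tag{2}$$
Here $*$ is convolution in $\tau\ge0$. With a tilde for the Laplace transform, Eq. (2) says that $\tilde G(p)=1/[p+\tilde\nu(p)]$.

We build solutions from the M-Wright function of order $2/3$ [11],
$$W(x)=3^{-2/3}e^{-2x^3/27}\left[3^{1/3}x\,{\rm Ai}(3^{-4/3}x^2)-3\,{\rm Ai}'(3^{-4/3}x^2)\right].$$
It is a strictly positive probability density on $[0,\infty)$, and $W(x)\sim\sqrt{x/\pi}\,e^{-4x^3/27}$ at infinity in $|\arg x|\le\pi/6$. It satisfies
$$\int_0^\infty e^{-pt}t^{-2/3}W(xt^{-2/3})\,dt=p^{-1/3}e^{-xp^{2/3}}. \tag{3}$$
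We call $G$ a *Wright mixture* if
$$f(x)=\tfrac12\int a\,W(a|x|)\,\rho(da), \tag{4}$$
where $\rho$ is a probability measure with finite mean and $a_1=\min\operatorname{supp}\rho>0$.

**Theorem 1.** *For every $\lambda>0$, Eq. (2) has a solution which is a Wright mixture. For any such solution $f>0$ everywhere, and $f(x)\sim C|x|^{1/2}e^{-4a_1^3|x|^3/27}$ as $|x|\to\infty$, with $C>0$.*

**Theorem 2.** *Let $G$ be any Wright mixture solving Eq. (2). Then $g_0=\int_0^\infty G\,d\tau$ is finite and positive. There are $b\in(0,\infty)$ and a finite nonempty set $\{\omega_1,\dots,\omega_J\}$ of distinct real numbers, symmetric about zero, such that as $\tau\to\infty$*
$$G(\tau)=-A\,e^{-b\tau^{2/3}}\Big[\sum_{j=1}^J\cos(\omega_j\tau^{2/3})+O(\tau^{-1/3})\Big],\qquad A=\frac{4\pi}{\lambda^2g_0^2}. \tag{5}$$

The sign has a simple heuristic origin. Varying $\tilde G=1/(p+\tilde\nu)$ near $p=0$ suggests $G\simeq-g_0^2\nu$ in the tail, that is, $k\phi\simeq-\psi/A$. For the analytic continuation of $f$ this is a Riccati equation, and all its poles have the same residue. Reading exponential tails from a convolution balance, or from complex singularities, is an idea from turbulence theory [12]. The work below consists in proving that singularities exist and in controlling the memory terms near them.

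Besides the Schauder-Tychonoff theorem we use two standard results.

* *Stieltjes representation* (Ref. [13], Theorem 7.3). Let $\sigma$ be a finite positive measure on $(0,\infty)$, and let $D(w)=1+w\int(1+w/\xi^2)^{-1}\sigma(d\xi)$ be unbounded for $w>0$. Then $1/D(w)=\int(1+w/a^2)^{-1}\rho(da)$ for a unique probability measure $\rho$ on $(0,\infty)$.
* *Wiener's lemma* (Ref. [14], Chap. 2). Let $u$ be integrable with weight $(1+\tau)^se^{\epsilon\tau}$, where $s,\epsilon\ge0$, and let $1+\tilde u\ne0$ for ${\rm Re}\,p\ge-\epsilon$. Then $\mathbf 1+u$ has a convolution inverse $\mathbf 1+u_1$, with $u_1$ in the same space. Here $\mathbf 1$ is the unit mass at zero.

Positive constants $c$ and $C$ may change from line to line.

**(i)** We first show that a product of two Wright functions is a positive superposition of exponentials after a Laplace transform in time. For $x>0$ let
$$\mu_{aa'}(x)=\int_0^\infty e^{-t}t^{-4/3}W(axt^{-2/3})W(a'xt^{-2/3})\,dt=\frac{3}{2\sqrt x}\int_0^\infty W(ay)W(a'y)e^{-(x/y)^{3/2}}\frac{dy}{\sqrt y}. \tag{6}$$
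By Eq. (3) and Parseval's formula,
$$\mu_{aa'}(x)=\frac1{2\pi i}\int_{{\rm Re}\,q=1/2}\frac{e^{-x\xi(q)}\,dq}{q^{1/3}(1-q)^{1/3}},\qquad \xi(q)=aq^{2/3}+a'(1-q)^{2/3}.$$

In the upper half-plane ${\rm Im}\,\xi'<0$. Hence ${\rm Im}\,\xi$ decreases strictly along each horizontal line, from $+\infty$ to $-\infty$, and vanishes there exactly once. These zeros form a smooth curve which starts at the saddle $q=a^3/(a^3+a'^3)$. Along it $\xi$ increases from $\xi_0=(a^3+a'^3)^{1/3}$ to infinity.

For large $q$ in the upper half-plane, $\xi\sim q^{2/3}(a+a'e^{-2\pi i/3})$. Thus ${\rm Re}\,\xi\ge c|q|^{2/3}$ between the curve and the original contour. Moving the contour to the curve and its mirror image gives
$$\mu_{aa'}(x)=\int_{\xi_0}^\infty e^{-x\xi}m_{aa'}(\xi)\,d\xi,\qquad m_{aa'}=\frac3{2\pi}\,{\rm Im}\,\frac1{a(1-q)^{1/3}-a'q^{1/3}} . \tag{7}$$
The denominator has negative imaginary part, so $m_{aa'}>0$.

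Consequently
$$M_{aa'}(k)=\int_0^\infty\mu_{aa'}(x)\cos kx\,dx=\int\frac{\xi\, m_{aa'}(\xi)}{\xi^2+k^2}\,d\xi$$
is positive and decreasing in $k\geq0$. With $\bar a=\max(a,a')$, Eq. (6) gives
$$M_{aa'}(0)=\Gamma(\tfrac13)\int_0^\infty W(ay)W(a'y)\,dy\le C/\bar a .$$
Now $1/(1+u^2)\ge e^{-u}$ for $u\ge 0$, and $\sqrt x\,\mu_{aa'}(x)$ is decreasing. So for $k\ge\bar a$,
$$M_{aa'}(k)\ge-k^{-2}\mu_{aa'}'(1/k)\ge\frac{\mu_{aa'}(1/k)}{2k}\ge c\,(\bar ak)^{-1/2},$$
where the last step keeps only $1\le\bar ay\le2$ in Eq. (6). By monotonicity, for all $k>0$,
$$M_{aa'}(k)\ge c_0\min\{1,(\bar a/k)^{1/2}\}\,M_{aa'}(0), \tag{8}$$
with an absolute constant $c_0>0$.

**(ii)** We can now prove Theorem 1. The use of a cone of positive superpositions is in the spirit of Götze and Sjögren's treatment of glassy mode-coupling equations [15].

For a Wright mixture, put $w=p^{-4/3}$. Since $\psi$ is the Fourier transform of $2\pi f^2$, Eqs. (3) and (7) give
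$$p\,\tilde G(p)=\int\frac{\rho(da)}{1+w/a^2},\qquad 1+\frac{\tilde\nu(p)}p=D(w)\equiv1+w\int\frac{\sigma(d\xi)}{1+w/\xi^2}, \tag{9}$$
where
$$\sigma(d\xi)=\frac{\lambda^2\,d\xi}{4\xi}\iint aa'\,m_{aa'}(\xi)\,\rho(da)\rho(da').$$
The measure $\sigma$ is finite, has no atoms, and is supported in $[2^{1/3}a_1,\infty)$. By Eq. (8), $D(w)\ge cw^{3/4}$ for $w\ge1$. Hence $1/D$ is represented by a probability measure $\rho^\sharp$, and Eq. (2) is equivalent to $\rho^\sharp=\rho$.

Let $\mathcal K$ be the set of probability measures on $[\frac12,\infty)$ with $\rho((R,\infty))\le C_0R^{-3/2}$ for all $R\ge1$, where $C_0=2\sqrt2/c_0$. It is convex and weakly compact. For $\rho\in\mathcal K$, choose $\lambda=\lambda(\rho)$ so that $\sigma$ has mass one. For $-\frac14\le w\le0$,
$$D(w)\ge1-\frac{1}{4(1-2^{-2/3})}>0 ,$$
so $\rho^\sharp$ is supported in $[\frac12,\infty)$. By Eq. (8),
$$\rho^\sharp((R,\infty))\le2/D(R^2)\le C_0R^{-3/2}.$$
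Thus $\rho^\sharp\in\mathcal K$.

The function $aa'M_{aa'}(k)$ is continuous in $(a,a')$ and at most $C\min(a,a')$, which is uniformly integrable over $\mathcal K$. So $D$, and therefore $\rho^\sharp$, depends continuously on $\rho$. The Schauder-Tychonoff theorem gives a fixed point. It solves Eq. (2) for one value of $\lambda$, and replacing $G(\tau)$ by $G(s\tau)$ multiplies $\lambda$ by $s$.

Positivity of $f$ is clear from Eq. (4). On $-2^{2/3}a_1^2<w<0$ the function $D$ is analytic and strictly increasing, so $1/D$ has at most one singularity there, a pole. The restriction of $\rho$ to $[a_1,2^{1/3}a_1)$ is therefore a single atom at $a_1$. This atom dominates Eq. (4) at large $|x|$, which completes the proof of Theorem 1.

We record two further consequences. By Eq. (9), $\tilde G$ and $\tilde\nu$ are analytic in $|\arg p|<3\pi/4$. By Eq. (4) and evenness, $f$ continues analytically to the sectors $|\arg(\pm x)|\le\theta$ for each $\theta<\pi/6$, and there
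$$|f(x)|\le Ce^{-c|x|^3}. \tag{10}$$

**(iii)** We turn to Theorem 2, and first show that the decay is at least a stretched exponential.

Two integrations by parts bound the cosine transform of $W$ by $C/(1+k^2)$. Hence $|\phi(k)|\le C/D(k^2)=O(k^{-3/2})$. It follows that $\psi=O(k^{-3/2})$ and $\nu=O(\tau^{-5/3})$. The function $p+\tilde\nu=pD(p^{-4/3})$ has no zero in ${\rm Re}\,p\ge0$; at $p=0$ this follows from $D\ge cw^{3/4}$. Wiener's lemma, applied to $(p+\tilde\nu)/(p+1)$, shows that $(1+\tau)^{1/3}G$ is integrable. Also $g_0=1/\tilde\nu(0)>0$.

Differentiating $\tilde G=1/(p+\tilde\nu)$ gives the identity on which the rest of the proof rests:
$$\tau G=G*G-G*G*(\tau\nu). \tag{11}$$
We estimate it with exponential weights, as in the method of Foias and Temam [16]. Let $v=\exp[\beta k+\eta\min(k,K)]$ with $\beta,\eta\ge0$, and put $n_s=\int_0^\infty\tau^s|G|\,v\,d\tau$. The weight is submultiplicative in both $\tau$ and $k$, so
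$$\int_0^\infty\tau|\nu|v\,d\tau=C\int_0^\infty k|\psi|v\,dk\le Cn_{-1/3}\,n_{1/3},\qquad n_1\le n_0^2\,(1+Cn_{-1/3}\,n_{1/3}).$$
With $v=1$ this shows that $\tau G$ is integrable.

Suppose that $n_1<\infty$ and that $\beta+\eta$ stays bounded. Then $n_0\ge g_0$, $n_{-1/3}\le Cn_0$, and $n_{1/3}\le n_0^{2/3}n_1^{1/3}$. Hence $n_1\le Cn_0^{11/2}$ and
$$\partial_\eta n_0\le n_{2/3}\le n_0^{1/3}n_1^{2/3}\le Cn_0^4,$$
uniformly in $K$. Define
$$n(\beta)=\int_0^\infty|G|e^{\beta k}d\tau,\qquad b=\sup\{\beta:n(\beta)<\infty\}.$$
Integrating in $\eta$ and letting $K\to\infty$, we conclude that $b>0$, and that if $b$ is finite then
$$n(\beta)\ge c\,(b-\beta)^{-1/3}\qquad(0\le\beta<b). \tag{12}$$

**(iv)** We next bound the growth of $f$ in the complex plane. For $z=\beta+i\omega$ with $|\beta|<b$, let
$$Y(z)=\int_{\mathbb R}\phi(k)e^{kz}dk=2\pi f(-iz),\qquad H(\beta)=\sup_\omega|Y(\beta+i\omega)| .$$
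The corresponding transform of $\psi$ is $Y^2$. By the three-lines theorem, $H$ is continuous and nondecreasing on $[0,b)$. By Eq. (10), $Y$ decays rapidly in the region $|\omega|\ge\frac52|\beta|$. Fourier inversion therefore gives
$$|\phi^{(j)}(k)|\le C_j(1+\beta)^{j+1}\,[1+H(\beta)]\,e^{-\beta k}, \tag{13}$$
and the same bound for $\psi$ with $H^2$ in place of $H$.

Fix $b_0>0$ with $2b_0<b$, and set $\ell(\beta)=\max_{b_0\le s\le\beta}s^{-3}\ln H(s)$. The following is a growth lemma of Borel's type.

**Lemma.** *There is $\ell_0>0$ with the following property. If $\ell=\ell(\beta)\ge\ell_0$, $\eta=e^{-\ell b_0^3/12}$ and $\beta+2\eta<b$, then $\ell(\beta+2\eta)>\ell+1$.*

*Proof.* Suppose the conclusion fails with $\ell$ large. Lowering $\beta$ if necessary, we may assume that
$$H(\beta)=e^{\ell\beta^3},\qquad H(s)\le e^{(\ell+1)s^3}\quad(b_0\le s\le\beta+2\eta).$$
Define
$$\Lambda(\tau)=\max_{0\le s\le\beta+\eta}\left(sk-\tfrac32\ell s^3\right),$$
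and let $s(\tau)$ be the maximizer. Then $\Lambda(0)=0$ and $\Lambda'=\min\{\epsilon,\frac23(\beta+\eta)\tau^{-1/3}\}$, where $\epsilon=(8/81\ell)^{1/2}$. So $\Lambda$ is concave, $\Lambda\le\epsilon\tau$, and $\|u\|=\int|u|e^\Lambda d\tau$ is a convolution algebra norm.

Put $U=G+G'$ and $V=-G'-G''$. Both are integrable near zero, since $\phi$ is smooth and even. Differentiating Eq. (2) gives
$$\nu+U*\nu=V .$$
For $\tau\ge1$ we apply Eq. (13), at $2b_0$ if $s(\tau)\le b_0$ and at $s(\tau)+\eta$ otherwise. For large $\ell$ this yields
$$(|U|+|V|)\,e^\Lambda\le Ce^{-b_0k}+Ce^{-\ell b_0^3/4}e^{-\eta k}. \tag{14}$$
The last term has integral $O(e^{-\ell b_0^3/8})$.

Since $1+\tilde U=(p+1)\tilde G$ has no zero in ${\rm Re}\,p\ge0$, the measure $\mathbf 1+U$ is invertible in the unweighted algebra. Let $U_T$ be $U$ cut off at $\tau=T$. For large $T$, $\mathbf 1+U_T$ has an inverse $Q$ whose unweighted norm is at most a constant $N$ independent of $T$. By Eq. (14) we can fix such a $T$ so that $\|U-U_T\|\le1/(4N)$ for all large $\ell$.

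The entire function $1+\tilde U_T$ has no zeros in some half-plane ${\rm Re}\,p\ge-\epsilon_0$. By Wiener's lemma $Q$ has an exponential moment, so $\|Q\|\le2N$ once $\ell$ is large. The norm $\|\nu\|$ is finite because $\beta+\eta<b$. From $\nu=Q*[V-(U-U_T)*\nu]$ we obtain $\|\nu\|\le4N\|V\|\le C$. Therefore
$$e^{2\ell\beta^3}=H(\beta)^2\le C\int_0^\infty|\nu|\,k^{1/2}e^{\beta k}d\tau\le C\eta^{-1/2}e^{\frac32\ell(\beta+\eta)^3}.$$
This is impossible for large $\ell$, uniformly in $\beta\ge b_0$. ∎

When the lemma is iterated, the steps $2\eta$ decrease geometrically and $\ell$ tends to infinity. Since $\ell$ is bounded on compact subsets of $[b_0,b)$, we must have $b-\beta\le Ce^{-\ell(\beta)b_0^3/12}$ whenever $\ell(\beta)\ge\ell_0$. There are thus two possibilities.

* If $b=\infty$, then $H(\beta)\le e^{\ell_0\beta^3}$ for $\beta\ge b_0$. Optimizing Eq. (13) gives $G=O(e^{-c\tau})$.
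* If $b<\infty$, then for some $\gamma>1$,
$$H(\beta)\le C(b-\beta)^{-\gamma}. \tag{15}$$

**(v)** We now rule out the first possibility. In that case $f$ is entire and $\tilde G$ is analytic near $p=0$. Let $r>0$ be the supremum of those $r'$ for which $\tilde G$ continues analytically to a neighbourhood of the segment $I_{r'}=[0,r']\,e^{-3\pi i/4}$. The atom of $\rho$ at $a_1$ shows that $r\le a_1^{-3/2}$.

Choose $r'<r<\sqrt2\,r'$. The function $\tilde\nu=1/\tilde G-p$ is meromorphic near $I_{r'}$. It has no pole at zero because $g_0>0$, and none elsewhere on $I_{r'}$ because $\sigma$ has no atoms.

Take a small $\eta>0$, and put $\vartheta=\pi/4-\eta$ and $s=r'\sin\eta$. Write $\nu$ as an inverse Laplace integral along the rays $\arg p=\pm(3\pi/4-\eta/2)$, on which $\tilde\nu=O(|p|^{-1/3})$. This continues $\nu$ to $\arg\tau=\vartheta$.

The line ${\rm Re}(pe^{i\vartheta})=-s$ passes through the end of $I_{r'}$. It cuts a thin triangle along $I_{r'}$ out of the region $|\arg p|\ge3\pi/4$, and for small $\eta$ the function $\tilde\nu$ is analytic on this triangle. Moving the part of the contour near the origin onto the line gives $\nu(te^{i\vartheta})=O(e^{-st})$.

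Let $\alpha=2\vartheta/3<\pi/6$ and $f_\alpha(x)=f(e^{-i\alpha}x)$. By Eq. (10) we may rotate contours. The Fourier transforms of $f_\alpha$ and $2\pi f_\alpha^2$ are then $e^{i\alpha}\phi(e^{i\alpha}k)$ and $e^{i\alpha}\psi(e^{i\alpha}k)$. The second is $O(|k|e^{-s|k|^{3/2}})$. Hence, for every $s'<s$,
$$|f_\alpha(x+iy)|^2\le C\exp\frac{4|y|^3}{27s'^2}.$$
Taking the square root halves the exponent. Moreover $f_\alpha$ decays rapidly for $|x|\ge C|y|$. Shifting the contour in its Fourier transform gives
$$|\phi(e^{i\alpha}k)|\le C(1+y)\exp\Big(\frac{2y^3}{27s'^2}-yk\Big)\qquad(y\ge0).$$
Optimizing in $y$, we find that $G(te^{i\vartheta})$ decays exponentially at every rate below $\sqrt2\,s$.

By Eq. (10), $G$ is bounded in $|\arg\tau|\le\vartheta$, so its Laplace integral can be rotated to this ray. Thus $\tilde G$ continues to ${\rm Re}(pe^{i\vartheta})>-\sqrt2\,s$. That half-plane contains $I_{r''}$ for all $r''<\sqrt2\,r'$, contradicting the definition of $r$. Hence $b$ is finite and Eq. (15) holds.

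**(vi)** We can now derive the Riccati equation with a controlled error. Take $\beta=b-1/k$ in Eq. (13). For large $\tau$, both $u=G$ and $u=\tau\nu$ then obey
$$|\partial_\tau^nu|\le C_nk^{m-n/2}e^{-bk},$$
with $m$ independent of $n$.

Split each convolution in Eq. (11) according to which argument is largest. Call the other arguments $s_1$ and $s_2$, with $s_2=0$ for $G*G$, and put $s=s_1+s_2\le2\tau/3$. Then
$$\tau^{2/3}-(\tau-s)^{2/3}\le0.7\,s^{2/3}\le0.7\,(s_1^{2/3}+s_2^{2/3}).$$
Expand the factor with the largest argument in powers of $s$, about $\tau$, to order $n-1$. By the last inequality the remainder is integrable against the other factors, and it contributes $O(k^{m-n/2}e^{-bk})$. Extending the integrals of the Taylor terms to all values of the small arguments costs $O(e^{-(b+c)k})$.

The zeroth-order term in which $\tau\nu$ has the largest argument is $-g_0^2\,\tau\nu=-k^{1/2}\psi/A$. Choose $n$ large, divide by $k^{1/2}$, and use $\partial_\tau=\frac23k^{-1/2}\partial_k$. For $k\ge1$ we obtain
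$$k\phi+\frac\psi A=\sum_{l\ge1,\ j\ge0}k^{-l/2}\big(\alpha_{lj}\psi^{(j)}+\alpha'_{lj}\phi^{(j)}\big)+O(k^{-2}e^{-bk}), \tag{16}$$
where the sum is finite and the coefficients are constants.

Multiply by $e^{kz}$, with $0\le\beta<b$ and $|\omega|\le4b$, and integrate over $k\ge1$. The left side gives $Y'+Y^2/A+O(1)$. On the right we use
$$k^{-l/2}=\frac1{\Gamma(l/2)}\int_0^\infty t^{l/2-1}e^{-kt}dt .$$
The integral $\int_1^\infty\psi^{(j)}e^{k\zeta}dk$ equals $(-\zeta)^jY(\zeta)^2+O(1)$ for $0\le{\rm Re}\,\zeta<b$, and is $O(e^{{\rm Re}\,\zeta})$ for ${\rm Re}\,\zeta\le0$. The same holds for $\phi$ with $Y$ in place of $Y^2$. Since $|Y|\le1+|Y|^2$, the result is
$$Y'+\frac{Y^2}A=\mathcal E,\qquad|\mathcal E(\beta+i\omega)|\le C+C\int_0^\beta\frac{|Y(t+i\omega)|^2}{\sqrt{\beta-t}}\,dt . \tag{17}$$
The memory term involves only one horizontal line. For $|\omega|\ge3b$, Eq. (10) shows that $Y$ and $Y'$ are bounded, and decay rapidly in $\omega$, up to ${\rm Re}\,z=b$.

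**(vii)** It remains to locate the singularities of $Y$. Write $\delta=b-\beta$. If Eq. (15) holds, then $\mathcal E=O(\delta^{1/2-2\gamma})$, and Cauchy's estimate gives $Y'=O(\delta^{-\gamma-1})$. By Eq. (17) we may then replace $\gamma$ by $\max\{(\gamma+1)/2,\ \gamma-1/4\}$. Repeating this, Eq. (15) holds for every $\gamma>1$, and in particular $\mathcal E=O(\delta^{-7/4})$.

For $1<\gamma<9/8$ let $K_\gamma=\sup\delta^\gamma H$. The same estimates give $K_\gamma^2\le CK_\gamma+C$, with $C$ independent of $\gamma$. Letting $\gamma\to1$,
$$|Y|\le C/\delta,\qquad|\mathcal E|\le C\delta^{-3/2}. \tag{18}$$

We need one refinement. Suppose that $|Y|=O(1/\delta_1)$ on a horizontal segment which starts at $\delta=\delta_1$ and runs to the right. Then on that segment
$$\mathcal E=O(\delta_1^{-3/2}). \tag{19}$$
To see this, split the integral in Eq. (17) at $t=b-\delta_1$ and use Eq. (18) on the left part.

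Fix a small $\delta_0$. Call $\omega$ *regular* if $|Y(b-\delta_1+i\omega)|<A/(8\delta_1)$ for some $\delta_1\le\delta_0$. Move to the right from such a point. As long as $|Y|\le A/(4\delta_1)$, Eqs. (17) and (19) give
$$|Y'|\le \frac{A}{16\delta_1^2}+C\delta_1^{-3/2}\le \frac{A}{8\delta_1^2}.$$
The remaining distance is $\delta_1$, so the bound on $Y$ persists up to the boundary. The regular values of $\omega$ therefore form an open set, on which $Y$ and $Y'$ are locally bounded up to ${\rm Re}\,z=b$.

Now let $\omega_j$ be a value which is not regular, and put $z_j=b+i\omega_j$ and $y=1/Y$. On the horizontal line through $z_j$ we have $|y|\le8\delta/A$ for $\delta\le\delta_0$. There
$$y'=1/A-\mathcal Ey^2=1/A+O(\delta^{1/2}),$$
and hence $y=(z-z_j)/A+O(\delta^{3/2})$.

Let $z$ be any point of the strip with $R=|z-z_j|$ small. Travel from $z_j-R$ vertically to the height of $z$, and then horizontally to $z$. This path has length at most $2R$, and its points $\zeta$ satisfy $R\le|\zeta-z_j|\le\sqrt2R$. As long as $|Ay-(\zeta-z_j)|\le R/2$, both $|y|/R$ and $R|Y|$ are bounded. Equations (18) and (19) then give $\mathcal E=O(R^{-3/2})$ and $y'=1/A+O(R^{1/2})$. So the condition persists along the whole path, and $y=(z-z_j)/A+O(R^{3/2})$. Using Eq. (17) once more,
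$$Y=\frac A{z-z_j}+O(R^{-1/2}),\qquad Y'=-\frac A{(z-z_j)^2}+O(R^{-3/2}). \tag{20}$$

In particular, all other $\omega$ near $\omega_j$ are regular. The non-regular values form a closed discrete subset of $[-3b,3b]$, so there are finitely many. They are symmetric about zero because $\phi$ is real.

There is at least one. Otherwise $Y$ and $Y'$ would be uniformly square integrable on vertical lines, and $(1+k)\phi e^{bk}$ would be square integrable. The Cauchy-Schwarz inequality would give $n(\beta)=O(|\ln\delta|^{1/2})$ as $\delta\to0$, contradicting Eq. (12).

Combining these facts, throughout $0\le{\rm Re}\,z<b$,
$$Y'(z)=-\sum_j\frac A{(z-z_j)^2}+O\Big(\sum_j|z-z_j|^{-3/2}\Big).$$
Insert this into $k\phi(k)=(2\pi)^{-1}\int Y'(z)e^{-kz}d\omega$, taken on the line ${\rm Re}\,z=b-1/k$. The result is
$$k\phi(k)=-Ak\sum_je^{-z_jk}+O(k^{1/2}e^{-bk}).$$
This is Eq. (5), and Theorem 2 is proved.

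Step (v) is the only part of the proof of Theorem 2 which needs the full representation (4). The other steps apply to any bounded solution for which $(1+\tau)G$ is integrable and $f$ is analytic and rapidly decreasing in some sector about the real axis. Any such solution therefore either decays exponentially in $\tau$ or obeys Eq. (5).

We next compare with earlier work. The sum $P(k)=\sum_j\cos\omega_jk$ is almost periodic and $P(0)=J$, so
$$\liminf_{\tau\to\infty}e^{b\tau^{2/3}}G(\tau)=-JA .$$
Thus $G$ is negative at arbitrarily long times. The amplitude in Ref. [7] has the same dependence on $\lambda$ and $g_0$ as $A$, but the positive tail proposed there cannot occur for these solutions.

If some $\omega_j\neq0$, then $P(k)(1-\cos\omega_jk)$ has mean at most zero and does not vanish identically. So $P$ also takes negative values, at arbitrarily large $k$, and $G$ changes sign infinitely often. The only other possibility is $J=1$ with $\omega_1=0$, in which case $G$ is eventually negative. We have not excluded this case analytically, although the oscillations in Fig. 2 of Ref. [9] speak against it. For a single pair $\pm\omega$, Eq. (5) becomes
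$$G(\tau)=-\frac{8\pi}{\lambda^2g_0^2}\,e^{-b\tau^{2/3}}\big[\cos(\omega\tau^{2/3})+O(\tau^{-1/3})\big].$$
The late sign changes then lie at $\tau^{2/3}=(n+\frac12)\pi/\omega+O(n^{-1/2})$, with no adjustable phase.

For the exact KPZ scaling function, Prähofer and Spohn fitted a real-space tail $e^{-c|x|^3}$ and an oscillating decay which is exponential in $\tau$ [10]. Theorem 1 shows that mode coupling admits a solution with the same positivity and the same cubic form of the tail. If the scaling solution is unique, which we have not proved, the negative values they noticed in the mode-coupling profile are a numerical artifact. Theorem 2 shows that the mode-coupling relaxation is slower than every exponential, so it differs qualitatively from their fit in time.

In summary, we have constructed a scaling solution of the one-dimensional KPZ mode-coupling equation which is positive in real space. We have proved that it relaxes as a stretched exponential with exponent exactly $2/3$, and have found the amplitude, sign and phase of every leading term, with an error bound. The values of $b$ and $\omega_j$, a proof that some $\omega_j$ is nonzero, and uniqueness of the solution are not settled here.

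---

[1] M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] H. van Beijeren, R. Kutner, and H. Spohn, Phys. Rev. Lett. **54**, 2026 (1985).

[3] E. Frey, U. C. Täuber, and T. Hwa, Phys. Rev. E **53**, 4424 (1996).

[4] H. Spohn, J. Stat. Phys. **154**, 1191 (2014).

[5] B. Alilou, G. Bonillo, N. Cherroret, and A. Rançon, arXiv:2612.12965.

[6] M. Schwartz and S. F. Edwards, Physica A **312**, 363 (2002).

[7] F. Colaiori and M. A. Moore, Phys. Rev. E **63**, 057103 (2001).

[8] E. Katzav and M. Schwartz, arXiv:cond-mat/0310562.

[9] F. Colaiori and M. A. Moore, arXiv:cond-mat/0108106.

[10] M. Prähofer and H. Spohn, J. Stat. Phys. **115**, 255 (2004), Sec. 5.

[11] F. Mainardi, A. Mura, and G. Pagnini, arXiv:1004.2950; F. Mainardi, arXiv:2101.03894.

[12] R. H. Kraichnan, J. Fluid Mech. **5**, 497 (1959); U. Frisch and R. Morf, Phys. Rev. A **23**, 2673 (1981).

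[13] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions* (de Gruyter, Berlin, 2012).

[14] G. Gripenberg, S.-O. Londen, and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990).

[15] W. Götze and L. Sjögren, J. Math. Anal. Appl. **195**, 230 (1995).

[16] C. Foias and R. Temam, J. Funct. Anal. **87**, 359 (1989).
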